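\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Result}{Main Result}
\newtheorem{Prop}{Main Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\tilde{\mathcal A}}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Ric}{\mathcal R}
\newcommand{\VS}{\mathcal{VS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}: {\it #2}\ }

\title{A generic dichotomy for Hamilton-Jacobi equations with decreasing dependence on the unknown function}
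\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold of any dimension, and let $H(x,u,p)$ be Tonelli in $p$ and strictly decreasing in $u$. We study
\[
H(x,u,Du)=V(x)\qquad\text{and}\qquad w_t+H(x,w,w_x)=V(x).
\]
For a set of potentials $V$ that is open and dense in the $C^2$ topology, exactly one of two things happens. Either the Aubry set consists of $k$ hyperbolic closed orbits, there are exactly $2^k-1$ stationary viscosity solutions, and every bounded solution is asymptotic to a minimum of at most $k$ time-periodic ones. Or there is a continuum of stationary solutions, and the solution semigroup has infinite topological entropy. This is a counterpart of Ma\~n\'e's conjecture for contact Hamiltonian systems.

\medskip\noindent{\bf Keywords.} Hamilton-Jacobi equations, contact Hamiltonian systems, Aubry sets, Ma\~n\'e's conjecture, long time behavior
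\end{abstract}

\section{Introduction}

\subsection{Main results}

When a Hamiltonian decreases in the unknown function, the comparison principle for the stationary equation is lost. Wang, Wang and Yan \cite{WWY} used weak KAM theory to study the two questions that result: what is the set of stationary viscosity solutions, and how do bounded solutions behave for large time? We answer both questions for generic potentials, in every dimension.

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\ge1$. Let $H=H(x,u,p)$ be a $C^\infty$ function on $T^*M\times\R$ such that
\begin{itemize}
\item[\bf(H1)] $H_{pp}$ is positive definite;
\item[\bf(H2)] $H$ is superlinear in $p$;
\item[\bf(H3)] $0<\lambda_0\le a\le\lambda$ for two constants $\lambda_0,\lambda$, where $a:=-H_u$.
\end{itemize}
The bound $a\ge\lambda_0$ makes every potential admissible in the sense of \cite{WWY}. For $V\in C^\infty(M)$ put $F=H-V$ and $F[w]=F(x,w,Dw)$. We consider
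\begin{align}
F[u]&=0,\tag{HJ$_S$}\label{HJS}\\
w_t+F[w]&=0.\tag{HJ$_E$}\label{HJE}
\end{align}
Let $\VS$ be the set of viscosity solutions of \eqref{HJS}, and let $T_t$ be the solution semigroup of \eqref{HJE}. The characteristics are the orbits of the contact vector field $X$:
\begin{equation}\tag{CH}\label{CH}
\dot x=F_p,\qquad \dot p=-F_x-F_up,\qquad \dot u=p\cdot F_p-F .
\end{equation}
Its flow $\Phi_t$ preserves the hypersurface $\E=\{F=0\}$ and the kernel of $\alpha=du-p\,dx$. Equation \eqref{HJS} has a unique forward weak KAM solution $u_+$. The \emph{Aubry set} $\A(V)\subset\E$ is the union of the complete orbits calibrated by $u_+$. We write $\pi$ for the projection to $M$.

A \emph{closed orbit} is an equilibrium or a nonconstant periodic orbit. The \emph{exponents} of a closed orbit $\Gamma\subset\E$ are its Lyapunov exponents on $(T\E\cap\ker\alpha)/\R X$. They are symmetric about $\bar a/2$, where $\bar a$ is the time average of $a$ on $\Gamma$.

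\begin{definition}
A closed orbit $\Gamma\subset\A(V)$ is
\begin{itemize}
\item \emph{contracting} if it has no exponent in $[0,\bar a]$;
\item \emph{expanding} if it has an exponent in $(0,\bar a)$ and no exponent equal to $0$;
\item \emph{strict} if there is a subsolution $w$ of \eqref{HJS}, smooth near $\pi\Gamma$, whose $1$-graph contains $\Gamma$ and which satisfies $F[w]\le-c\,d(x,\pi\Gamma)^2$ near $\pi\Gamma$ for some $c>0$.
\end{itemize}
We call $V$ \emph{tame}, and write $V\in\mathcal T$, if $\A(V)$ is a finite union of strict contracting closed orbits. We call $V$ \emph{wild}, and write $V\in\mathcal W$, if $\A(V)$ contains a strict expanding closed orbit.
\end{definition}

Contracting and expanding closed orbits are hyperbolic.

\begin{Result}[\bf Generic structure of the Aubry set]\label{R1}
Assume (H1)--(H3). The sets $\mathcal T$ and $\mathcal W$ are disjoint and open in the $C^2$ topology of $C^\infty(M)$, and their union is dense in this topology.
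\end{Result}

Let $\mathfrak A\subset C(M)$ be the set of time slices of the bounded solutions of \eqref{HJE} on $M\times\R$. It is compact and invariant under $T_t$.

\begin{Result}[\bf Stationary solutions and long time behavior]\label{R2}
Assume (H1)--(H3).
\begin{itemize}
\item[(1)] {\bf Tame case.} Let $V\in\mathcal T$ and $\A(V)=\Gamma_1\cup\dots\cup\Gamma_k$.
\begin{itemize}
\item[(i)] $\VS$ has exactly $2^k-1$ elements. They are the functions $\min_{i\in I}v_i$ with $\emptyset\ne I\subset\{1,\dots,k\}$, where $v_i\in\VS$ and $\{v_i=u_+\}=\pi\Gamma_i$.
\item[(ii)] For every bounded solution $w$ of \eqref{HJE} on $M\times[0,\infty)$ there are a nonempty set $I$ and solutions $w_i$, $i\in I$, such that
\[
\lim_{t\to+\infty}\big\|w(\cdot,t)-\min_{i\in I}w_i(\cdot,t)\big\|_\infty=0 .
\]
Here $w_i$ is stationary if $\Gamma_i$ is an equilibrium. Otherwise the period of $\Gamma_i$ is a period of $w_i$.
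\end{itemize}
\item[(2)] {\bf Wild case.} Let $V\in\mathcal W$.
\begin{itemize}
\item[(i)] $\VS$ has the cardinality of the continuum.
\item[(ii)] The semigroup $T_t$ has infinite topological entropy on $\mathfrak A$. Every sufficiently large number is the least period of a solution of \eqref{HJE}.
\end{itemize}
\end{itemize}
\end{Result}

\begin{corollary}\label{cor}
Let $V$ belong to the open dense set $\mathcal T\cup\mathcal W$.
\begin{itemize}
\item[(1)] Equation \eqref{HJS} has a unique viscosity solution if and only if $\A(V)$ is one closed orbit.
\item[(2)] All bounded solutions of \eqref{HJE} converge as $t\to+\infty$ if and only if $\A(V)$ is a finite set.
\end{itemize}
\end{corollary}

\begin{example}
Both cases occur on every $M$. Take $H=\frac12|p|^2-\lambda u$.

Suppose that $V\ge0$ has a single zero, which is nondegenerate. The equilibrium over it is contracting, and $w=0$ shows that it is strict. As $\lambda\to0$, the set $\A(V)$ tends to the classical Ma\~n\'e set of $\frac12|p|^2-V$, which is this hyperbolic equilibrium. Hence $V$ is tame for small $\lambda$.

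Suppose instead that $V=\frac12|Df|^2-\lambda f$, where $f$ has a critical point with $0<D^2f<\lambda/2$. The equilibrium over that point is expanding, and $V$ is a limit of wild potentials by Proposition \ref{realize} below.
\end{example}

\begin{remark}
We claim density only in the $C^2$ topology, with one exception. If $\A(V)$ is a hyperbolic set without equilibria whose stable bundle has dimension $n-1$, the proof shows that $V$ is a $C^\infty$ limit of tame potentials.
\end{remark}

The paper \cite{WWY} establishes compactness of $\VS$ and the existence of extremal solutions. It also shows that $T_t\varphi$ is bounded exactly when $\min(\varphi-u_+)=0$. We do not use the convergence criteria stated in its arXiv version. Uniqueness of the stationary solution does not in fact imply convergence, as the periodic solutions of Wang, Yan and Zhao \cite{WYZ1} show. These authors proved asymptotic periodicity on the circle in the absence of equilibria \cite{WYZ1}, and studied periodic and almost periodic solutions for $H=H(u,p)$ on tori \cite{WYZ2}. Recently they embedded the two-shift in $T_t$ for mechanical Hamiltonians on the circle with a large negative discount, and asked how contact dynamics is transferred to the semigroup in higher dimensions \cite{WYZ3}. Main Results \ref{R1} and \ref{R2} show that generically nothing lies between asymptotic quasi-periodicity and robust chaos.

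For Hamiltonians independent of $u$, Ma\~n\'e's conjecture \cite{M96} predicts that the generic Aubry set is one hyperbolic closed orbit. After the works \cite{CI,FR,CFR}, among others, Du, Su and Thieullen \cite{DST} proved it in the $C^2$ topology. The literal statement is false for contact systems, since $\mathcal W$ is open. The conservative method also does not carry over. It selects one orbit by minimizing an action over closed curves, whereas here the future is discounted and many invariant sets can persist together (see \cite{MS,WWY3} for dissipative Aubry sets). In form, Main Result \ref{R1} is closer to the weak Palis conjecture, proved for diffeomorphisms by Crovisier \cite{Cr}.

\subsection{Strategy of the proofs of main results}

\subsubsection{Outline of the proof of Main Result \ref{R1}}

Unless we say otherwise, potentials carry the $C^2$ topology. Main Result \ref{R1} rests on four propositions.

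\begin{Prop}[\bf Stability]\label{P1}
Let $\Gamma\subset\A(V)$ be a strict closed orbit that is contracting or expanding.
\begin{itemize}
\item[(1)] For $V'$ near $V$, the continuation of $\Gamma$ is a strict closed orbit of $\A(V')$ of the same type.
\item[(2)] If $\Gamma$ is contracting, then every neighborhood $U_0$ of $\Gamma$ contains a neighborhood $U$ such that, for $V'$ near $V$, an orbit of $\A(V')$ that meets $U$ stays in $U_0$ afterwards.
\end{itemize}
\end{Prop}

\begin{Prop}[\bf Closing]\label{P2}
Let $\mu$ be an ergodic probability measure on $\A(V)$ with no equilibrium in its support. There are $V_j\to V$ and strict periodic orbits $\Gamma_j\subset\A(V_j)$ whose invariant probability measures converge to $\mu$.
\end{Prop}

For a compact set $\mathcal N\subset T^*M\times\R$, let $\mathcal I(V)$ be the maximal invariant subset of $\mathcal N\cap\E$, and put $\K(V)=\mathcal I(V)\cap\A(V)$. We say that $\mathcal N$ is a \emph{hyperbolic block} over an open set $\mathcal O$ of potentials if, for $V\in\mathcal O$, the set $\mathcal I(V)$ has no equilibria and is hyperbolic in $\E$, with $\dim E^s=n-1$ and with constants independent of $V$.

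\begin{Prop}[\bf Hyperbolicity]\label{P3}
Every nonempty open set disjoint from $\mathcal W$ contains a nonempty open set $\mathcal O$ with a hyperbolic block $\mathcal N$ such that the following holds for $V\in\mathcal O$. The equilibria in $\A(V)$ are finite in number, strict and contracting, and every other ergodic measure on $\A(V)$ is supported in $\K(V)$.
\end{Prop}

\begin{Prop}[\bf Finiteness]\label{P4}
Let $\mathcal N$ be a hyperbolic block over $\mathcal O$. For $V$ in a $C^\infty$-residual subset of $\mathcal O$, the set $\K(V)$ is a finite union of periodic orbits.
\end{Prop}

The passage from closing to hyperbolicity follows Ma\~n\'e's scheme for diffeomorphisms \cite{M82}. The flow on the projected Aubry set is only Lipschitz, and the closed orbit must be calibrated, so the usual closing lemmas do not apply. We use instead a counting argument for return times. Main Proposition \ref{P4} is proved by excluding pairs of Aubry orbits with a common past. The argument is related to the dimension count of Bernard and Contreras \cite{BC} and to parameter exclusion for piecewise contractions \cite{GP}.

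\subsubsection{Outline of the proof of Main Result \ref{R2}}

In the tame case, a long minimizer follows one closed orbit with a definite phase, and this identifies the limit of every bounded solution. In the wild case, we construct a solution that is close to $u_+$ somewhere away from $\pi\Gamma$ only during a bounded time interval. Minima of its time translates give all the assertions.

Section 2 contains the local tools. Main Result \ref{R1} is proved in Section 3. Main Result \ref{R2} and Corollary \ref{cor} are proved in Section 4.

\section{Preliminaries}

\subsection{Settings}

Let $L(x,u,\dot x)$ be the Legendre transform of $F$, so that $L_u=a$ at corresponding points. The letters $C$ and $c$ denote positive constants that may change from line to line. We use the following known facts \cite{WWY1,WWY2,WWY3,CCJWY}. Results stated there for increasing Hamiltonians are applied to $F(x,-u,-p)$, as in \cite{WWY}.

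\smallskip\noindent{\bf(F1)} Given a curve $\gamma$ and a number $u_0$, solve $\dot U=L(\gamma,U,\dot\gamma)$ with $U(0)=u_0$. The action function $h_{x_0,u_0}(x,t)$ is the minimum of $U(t)$ over curves from $x_0$ to $x$. For $t>0$ it is locally Lipschitz in all variables and locally semiconcave in $x$, and
$T_t\varphi(x)=\min_yh_{y,\varphi(y)}(x,t)$.
Minimizers lift to orbits of \eqref{CH} with $u=U$. The lifts stay in a compact set if $t\ge1$ and $U$ is bounded. An infimum of solutions on $M\times\R$ that is bounded below is a solution.

\smallskip\noindent{\bf(F2)} A \emph{subsolution} is a Lipschitz function $w$ with $F[w]\le0$ a.e. Equivalently, $\frac d{dt}w(\gamma)\le L(\gamma,w(\gamma),\dot\gamma)$ along every curve. A curve giving equality is \emph{$w$-calibrated}. It lifts to an orbit in $\E$ with $u=w(\gamma)$.

\smallskip\noindent{\bf(F3)} The function $u_+$ is a semiconvex subsolution, and a $u_+$-calibrated curve defined on $[0,\infty)$ starts at each point. The function $u_-=\lim_{t\to\infty}T_tu_+$ is a semiconcave solution, and a $u_-$-calibrated curve defined on $(-\infty,0]$ ends at each point. The set $\A(V)$ is compact and nonempty, and $u_-=u_+$ on its projection.

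\smallskip\noindent{\bf(F4)} Let $w=u_\pm$, and let an orbit through $(x,w(x),p)$ be $w$-calibrated on $[-1,1]$. Then, in a chart,
\begin{equation}\label{quad}
|w(x')-w(x)-p\cdot(x'-x)|\le C|x'-x|^2,\qquad |p'-p|\le C|x'-x| .
\end{equation}
Here $p'$ is $Dw(x')$, or the momentum at $x'$ of any $w$-calibrated curve. In particular $\A(V)$ is a Lipschitz graph, and $\dot x\neq0$ on its nonconstant orbits.

\smallskip
Let $w$ be a subsolution, let $U$ be as in (F1), and put $\psi=U-w(\gamma)$. Then
\begin{equation}\label{psi}
\dot\psi\ge\tilde a\psi,\qquad \tilde a=\int_0^1L_u(\gamma,w+\theta\psi,\dot\gamma)\,d\theta\in[\lambda_0,\lambda],
\end{equation}
with equality if $\gamma$ is $w$-calibrated. So if $\psi$ is bounded on $[0,\infty)$, it is nonpositive. It follows that $w\ge u_+$, and that $w=u_+$ along any curve that is $w$-calibrated on $[0,\infty)$. Hence \emph{a closed curve calibrated by some subsolution lifts to $\A(V)$}.

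Since $u_+^V+\|V-V'\|_\infty/\lambda_0$ is a subsolution for $V'$, we also have
\begin{equation}\label{lip}
\|u_+^V-u_+^{V'}\|_\infty\le\|V-V'\|_\infty/\lambda_0 .
\end{equation}
Limits of calibrated curves are calibrated, so $\A(V)$ and $\K(V)$ are upper semicontinuous in $V$.

\subsection{Notions and notations}

Let $z(t)=(x(t),u(t),p(t))$ be a nonconstant orbit in $\A(V)$. We use the Fermi coordinates $(t,y)\mapsto\exp_{x(t)}y$, $y\perp\dot x(t)$, with a parallel frame of the normal bundle. A nearby curve $z_0$ on which $du=p\,dx$ is described by functions $(y_0,u_0,\eta_0)$ of the coordinate $t$, where $\eta_0$ is the $y$-component of the momentum. For a smooth family $Q(t)$ of symmetric matrices set
\[
g_{z_0,Q}(t,y)=u_0(t)+\eta_0(t)\cdot\xi+\tfrac12Q(t)\xi\cdot\xi,\qquad \xi=y-y_0(t).
\]
The $1$-graph of this function contains $z_0$. If $z_0$ is an orbit in $\{F'=0\}$, where $F'=H-V'$, then \eqref{CH} shows that $F'[g_{z_0,Q}]$ and its differential vanish at $\xi=0$. Along $z$ we have $F_p=\partial_t$, and Taylor's formula gives
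\begin{equation}\label{ric}
\begin{gathered}
F[g_{z,Q}]=\tfrac12\Ric(Q)y\cdot y+O(|y|^3),\\
\Ric(Q)=\dot Q+QBQ+QA+A^*Q-aQ+S .
\end{gathered}
\end{equation}
Here $B>0$ and $S$ are symmetric. The coefficients depend continuously on $z$ and on the $2$-jet of $V$. The matrices $A,B,B^{-1},\dot B,S$ are bounded in terms of $\|V\|_{C^2}$ and a lower bound for $|\dot x|$. Moreover, $D_y^2F'[g_{z_0,Q}]$ is close to $\Ric(Q)$ when $|y|$ is small, $(y_0,u_0,\eta_0)$ is $C^1$-close to the data of $z$, and $V'$ is close to $V$.

The linearized flow on $(T\E\cap\ker\alpha)/\R X$ is the Jacobi system
\begin{equation}\label{jac}
\dot y=Ay+B\eta,\qquad \dot\eta=-Sy-A^*\eta+a\eta .
\end{equation}
It multiplies the symplectic form by $e^{\Lambda(t)}$, where $\Lambda(t)=\int_0^ta(z(s))\,ds$. The graph of $Q$ is invariant exactly when $\Ric(Q)=0$. The two remaining directions are also multiplied by $e^{\Lambda}$, because $\mathcal L_X\alpha=a\alpha$ and $\dot F=aF$. Adding to $V$ a function that vanishes to first order along the orbit subtracts its normal Hessian from $S$.

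On a periodic orbit, we call $Q$ \emph{periodic} if it is a field of symmetric forms on the normal bundle. At an equilibrium the same formulas hold with $y\in T_xM$ and no coordinate $t$, and ``periodic'' means constant.

If $\Gamma$ is strict and $Q$ is the normal Hessian of $w$, then $\Ric(Q)<0$. Cutting off the cubic remainder $w-g_{z,Q}$ in a thin tube changes $F[w]$ by $O(|y|^3)$. So we may assume that $w=g_{z,Q}$ near $\pi\Gamma$.

\subsection{Some useful propositions}

The first proposition is the contact version of the construction of Green bundles; compare \cite{CI}.

\begin{proposition}\label{green}
Let $z$ be a nonconstant orbit in $\A(V)$, and let $T\in\R$. The image of the vertical $\{y=0\}$ at time $T$ under \eqref{jac} is the graph of a matrix $Q^-(t)$ for $t<T$, and of a matrix $Q^+(t)$ for $t>T$. For $|t-T|\ge1$ these are bounded in terms of the bounds on the coefficients.

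Let $w=u_\pm$ and $\eps>0$, and let $t$ range in a compact set not containing $T$. If $z_0$ is $w$-calibrated between the slices $t$ and $T$ and is close enough to $z$, then, on a ball in $y$ whose radius does not depend on $z_0$,
\[
w\ge g_{z_0,Q^--\eps I}\quad(t<T),\qquad w\le g_{z_0,Q^++\eps I}\quad(t>T).
\]
\end{proposition}

\begin{proof}
Consider $t<T$. Take the orbits in $\E$ that end at the same $(x,u)$ as $z_0$ on the slice $T$, with nearby momenta. As long as $Q^-$ is finite, they fill the $1$-graph of a smooth function $\phi$. This function depends smoothly on $z_0$, and $D_y^2\phi=Q^-$ along $z$ when $z_0=z$. By \eqref{psi} we have $w\ge\phi$, with equality along $z_0$. This proves the inequality. With \eqref{quad} it also gives $Q^-\le C$.

Backward in time, a solution of $\Ric(Q)=0$ can blow up only to $+\infty$. So $Q^-$ exists for all $t<T$. Comparison with a scalar Riccati equation bounds at time $t$ any solution defined on $[t-1,t+1]$. The case $t>T$ is symmetric.
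\end{proof}

On a periodic orbit $\Gamma$, the matrices $Q^-$ increase with $T$ to a periodic solution $Q_\Gamma$ of $\Ric(Q)=0$. At an equilibrium the same construction, using all nearby momenta and a time-dependent $\phi$, gives a constant solution $Q_\Gamma$. In both cases
\begin{equation}\label{minimal}
g_{z,Q}\ge u_+\text{ near }\pi\Gamma\quad\Longrightarrow\quad Q\ge Q_\Gamma .
\end{equation}

An \emph{$\eps$-cutoff at scale $\rho$} is a smooth function $\chi_2:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\rho]$, vanishes on $[C_\eps\rho,\infty)$, and satisfies $|r\chi_2'|+|r^2\chi_2''|\le\eps$. A slowly varying function of $\log(r/\rho)$ will do.

\begin{proposition}\label{glue}
Let $z_0$ be near $z$, with $du=p\,dx$ and velocity $\dot x_0=H_p(z_0)$. Let $\chi=\chi_1(t)\chi_2(|\xi|)$, where $0\le\chi_1\le1$, $|\chi_1'|\le2$ and $\chi_2$ is an $\eps$-cutoff. At points where two Lipschitz functions $w_0,w_1$ satisfy $|w_i-g_{z_0,0}|\le C|\xi|^2$ and $|Dw_i-Dg_{z_0,0}|\le C|\xi|$, the function $w=\chi w_1+(1-\chi)w_0$ satisfies
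\[
F[w]\le\chi F[w_1]+(1-\chi)F[w_0]+dt(\dot x_0)\,\chi_1'\chi_2\,(w_1-w_0)+C'(\eps+|\xi|)|\xi|^2 .
\]
\end{proposition}

\begin{proof}
We have $Dw=\bar p+(w_1-w_0)D\chi$, where $\bar p=\chi Dw_1+(1-\chi)Dw_0$. The second summand is $O(\eps|\xi|+|\xi|^2)$. Also $F_p(x,w,\bar p)=\dot x_0+O(|\xi|)$ and $d\xi(\dot x_0)=0$. So $F[w]-F(x,w,\bar p)$ is bounded by the last two terms of the claim.

Now apply convexity to $F(x,w,\bar p)$, and use
\[
F(x,w,Dw_i)=F[w_i]-a(z_0)(w-w_i)+O(|\xi|^3).
\]
The middle terms cancel in the weighted sum.
\end{proof}

\begin{proposition}\label{realize}
Let $\Gamma\subset\A(V)$ be a closed orbit.
\begin{itemize}
\item[(1)] If $W\ge0$ vanishes on $\pi\Gamma$ and has positive definite normal Hessian there, then $\Gamma$ is strict for $V+W$.
\item[(2)] Let $Q$ be periodic and $\eps>0$. There is $W$, vanishing to first order on $\pi\Gamma$ with normal Hessian $\Ric(Q)+\eps I$, such that $\Gamma$ is strict for $V+W$ and $\|W\|_{C^2}\le C_*(\|\Ric(Q)\|_\infty+\eps)$. The constant $C_*$ depends only on $M$.
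\end{itemize}
\end{proposition}

\begin{proof}
Put $w=\chi_2g_{z,Q}+(1-\chi_2)u_+$, where $\chi_2(|y|)$ is an $\eps'$-cutoff at scale $\rho$. Take $\eps'$ small and then $\rho$ small. By \eqref{quad}, \eqref{ric} and Proposition \ref{glue},
\[
F[w]\le\tfrac12\chi_2\Ric(Q)y\cdot y+\tfrac\eps4|y|^2\quad\text{on }\supp\chi_2 .
\]
For (1), take $Q=Q_\Gamma$ and $\eps$ small. For (2), take $W=\frac12\chi_2\Ric(Q)y\cdot y+\frac\eps2\chi_3|y|^2$, where $\chi_3$ is an ordinary cutoff equal to $1$ on $\supp\chi_2$. Derivatives in $t$ contribute terms that tend to zero with $\rho$.
\end{proof}

\section{Proof of Main Result \ref{R1}}

\subsection{Proof of Main Proposition \ref{P1}}

(1) Let $w$ be the subsolution given by strictness. Choose $\rho$ so that $w=g_{z,Q}$ and $D_y^2F[w]\le-c$ for $|y|\le2\rho$. Let $z'$ be the continuation of $\Gamma$ in $\{F'=0\}$. Let $\chi$ be a fixed cutoff equal to $1$ for $|y|\le\rho$ and to $0$ for $|y|\ge2\rho$. Put
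\[
w'=\chi g_{z',Q}+(1-\chi)\big(w+\|V-V'\|_\infty/\lambda_0\big).
\]
For $|y|\le\rho$, the function $F'[w']$ vanishes to first order on $\pi z'$ and has negative definite $y$-Hessian. For $\rho\le|y|\le2\rho$ it is close to $F[w]$, which is negative. Elsewhere it is nonpositive by (H3). So $z'$ is strict. Its type is preserved because the exponents are continuous.

(2) Suppose that the claim fails for a small $U_0$. Take a limit of the offending orbits at their exit times from $U_0$. We obtain an orbit of $\A(V)\setminus\Gamma$ in the unstable manifold of $\Gamma$. All unstable exponents are at least $\bar a$, so its distance to $\Gamma$ is $O(e^{3\bar at/4})$ as $t\to-\infty$.

Along this orbit $\psi=w-u_+\ge0$ is $O(e^{3\bar at/2})$ by \eqref{quad}. By \eqref{psi} we have $\dot\psi\le\tilde a\psi$, and the backward average of $\tilde a$ is $\bar a$. Hence $\psi\equiv0$. The orbit is then $w$-calibrated, so $F[w]=0$ along it near $\pi\Gamma$. This contradicts strictness.\qed

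\subsection{Proof of Main Proposition \ref{P2}}

By Proposition \ref{realize}(1), it suffices to find periodic orbits in the perturbed Aubry sets, and we may assume that $\mu$-a.e.\ point is nonperiodic. Then $n\ge2$. The speed $|\dot x|$ is bounded below on $\supp\mu$.

Fix a small $\eps>0$, put $\tau=1/\eps$, and fix a nonperiodic orbit in $\supp\mu$. In its Fermi coordinates take an embedded box $\{|t|\le\tau+3,\ |y|<r\}$ and a much smaller open disc $\Sigma=\{t=0,\ |y|<r'\}$.

Let $w$ be $u_+$ or $u_-$. A \emph{passage} is a $w$-calibrated curve that crosses $\Sigma$ and runs through the whole box. By \eqref{quad}, passages are as close to the reference orbit as we wish when $r'$ is small. In the next lemma $C$ is independent of $\eps$.

\begin{lemma}\label{connect}
If $r'$ is small enough, there is $K_0$ with the following property. Let $z_0,z_1$ be passages whose crossing points on $\Sigma$ are at distance at most $\delta$, with $\delta$ small enough. Then there are a function $W$ with $\|W\|_{C^2}\le C\eps$ and a subsolution $w'$ for $V+W$ such that:
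\begin{itemize}
\item $W=0$ and $w'=w$ outside the tube $\{|t|\le\tau+2,\ |y-y_0(t)|\le K_0\delta\}$;
\item $w'$ calibrates a curve that runs through this tube and coincides with $z_0$ for $t\le-1$ and with $z_1$ for $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct an orbit. Let $\beta$ increase smoothly from $0$ for $t\le-1$ to $1$ for $t\ge1$. Put
\[
(\hat y,\hat u)=(1-\beta)(y_0,u_0)+\beta(y_1,u_1),\qquad \hat x=(t,\hat y).
\]
Choose the speed $b(t)$ by solving $L_{\dot x}(\hat x,\hat u,b\hat x')\cdot\hat x'=\hat u'$. The implicit function theorem applies, because the left side has positive derivative in $b$. With $\hat p=L_{\dot x}$ we obtain a curve $\hat z$ on which $du=p\,dx$ and $\dot x=H_p$. By \eqref{quad}, it differs from $z_0$ by $O(\delta)$ in every $C^k$ norm on $[-1,1]$.

Let $e_0=F(\hat z)$ and $e=\dot{\hat p}+F_x+F_u\hat p$. These vanish for $|t|\ge1$, are $O(\delta)$ in $C^2$, and satisfy $\dot e_0=e\cdot\dot{\hat x}$. We claim that $e_0=O(\delta^2)$. For $z_*=\hat z$ or $z_1$, put $\vartheta_*=u_*-g_{z_0,0}(x_*)$. Since $F[g_{z_0,0}](x_*)=O(\delta^2)$, Taylor's formula gives
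\[
F(z_*)=\dot\vartheta_*+O(|\vartheta_*|+\delta^2).
\]
By \eqref{quad}, $\vartheta_1=O(\delta^2)$. As $F(z_1)=0$, also $\dot\vartheta_1=O(\delta^2)$. The claim follows from $\hat\vartheta=\beta\vartheta_1$.

Put $\xi=y-\hat y$ and $\rho=\delta/\eps$. Let $W_1$ be $e_0+e_y\cdot\xi$ multiplied by a cutoff that equals $1$ for $|\xi|\le\rho/2$ and $0$ for $|\xi|\ge\rho$. Then $\|W_1\|_{C^2}\le C\eps$, and $\hat z$ is an orbit of $F'=F-W_1$ in $\{F'=0\}$.

We now construct the subsolution. In Proposition \ref{green}, take $Q^-$ with $T=\tau+3$ and $Q^+$ with $T=-\tau-3$. Put
\[
Q=(1-\beta(t/\tau))Q^-+\beta(t/\tau)Q^+ .
\]
The map $Q\mapsto QBQ$ is convex, so $\Ric(Q)\le C/\tau=C\eps$. Thus $\hat g=g_{\hat z,Q}$ satisfies $F'[\hat g]\le C\eps|\xi|^2$ near $\hat x$.

Let $\chi_1$ equal $1$ on $[-\tau,\tau]$, vanish for $|t|\ge\tau+1$, and be monotone on each side. Let $\chi_2$ be an $\eps$-cutoff at scale $\rho$. Put $\chi=\chi_1\chi_2$ and $w'=\chi\hat g+(1-\chi)w$.

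Where $\chi<1$, either $|t|\ge\tau$ or $|\xi|\ge\rho\ge\delta$. There $W_1=0$, and \eqref{quad} gives the hypotheses of Proposition \ref{glue}. Where $\chi_1'>0$ we have $\hat g=g_{z_0,Q^-}\le w+\eps|\xi|^2$. Where $\chi_1'<0$ we have $\hat g=g_{z_1,Q^+}\ge w-\eps|\xi|^2$. Hence $F'[w']\le C\eps|\xi|^2$ on $\supp\chi$.

Take $W=W_1+C\eps\chi_3|\xi|^2$, where $\chi_3$ is an ordinary cutoff equal to $1$ on $\supp\chi$. Then $w'$ is a subsolution for $V+W$, and it calibrates $\hat x$.
\end{proof}

A long time interval is used in a similar way in \cite{DST} to obtain an error of size $|\xi|^2/\tau$.

Choose $K\ge1$ so that two passages that are $K\delta$ apart on $\Sigma$ stay at least $3K_0\delta$ apart in the box. Consider a closed chain of $w$-calibrated arcs with finitely many jumps between passages, all located in a fixed compact subset of $\Sigma$. Call a jump of size $\delta$ \emph{isolated} if every other crossing of $\Sigma$ by the chain is at distance at least $K\delta$ from its two ends.

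If all jumps are small and isolated, their tubes are disjoint and miss the rest of the chain. Lemma \ref{connect} then gives a periodic orbit in $\A(V+W)$ close to the chain, with $\|W\|_{C^2}\le C\eps$. It remains to find such chains with time averages close to $\mu$. The next lemma allows us to divide one jump into many.

\begin{lemma}\label{interp}
Let $z$ be any nonperiodic orbit in $\supp\mu$, and use its Fermi coordinates. Let $z_j,z_j'$ be orbits in $\A(V)$ tending to $z$. Suppose that $(y_j'-y_j,\eta_j'-\eta_j)/d_j$ tends to a nonzero solution $(Y,\Xi)$ of \eqref{jac}, where $d_j\to0$. Put $\omega=e^{\Lambda}|Y|^{-2}$. Then $|(\log\omega)'|\le C$.

For $\theta\in[0,1]$, let $y_j^\theta$ be a $u_+$-calibrated curve starting at $y_j+\theta(y'_j-y_j)$ on the slice $t_0$. Uniformly on $[t_0,t_0+l]$,
\[
\limsup_{j\to\infty}\frac{|y_j^\theta-y_j-\theta(y'_j-y_j)|}{|y'_j-y_j|}\le C_l\Big(\omega(t_0)\Big/\int_{t_0}^\infty\omega\Big)^{1/2}.
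\]
The same holds on $[t_0-l,t_0]$ for $u_-$-calibrated curves ending on the slice $t_0$, with $\int_{-\infty}^{t_0}\omega$.
\end{lemma}

\begin{proof}
By \eqref{quad}, $|\Xi|\le C|Y|$. This gives the first assertion.

Take $Q^-$ with $T\ge t_0+1$, and put $\Delta=\Xi-Q^-Y$ and $\kappa=\Delta\cdot Y$. On the slice $t_0$ consider
\[
f_j(y)=d_j^{-2}(u_+-g_{z_j,Q^-})(t_0,y_j+d_jy).
\]
By \eqref{quad}, a subsequence converges locally uniformly to a function $f$. Apply Proposition \ref{green} to the calibrated curves starting at all nearby points. It shows that $f$ is convex and nonnegative. It also shows that any limit of $(\eta_j^\theta-\eta_j)/d_j$ at $t_0$ has the form $\theta Q^-Y+q$ with $q\in\partial f(\theta Y)$.

By \eqref{quad},
\[
f(y)\le C|y|^2,\qquad |f(Y+y)-f(Y)-\Delta\cdot y|\le C|y|^2 .
\]
Convexity gives $f(Y)\le\kappa$, and then $f\ge0$ gives $|\Delta|^2\le C\kappa$. For all $y$,
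\[
q\cdot y\le f(\theta Y+y)\le\theta f(Y+y)+(1-\theta)f(y)\le C(\kappa+|y|^2).
\]
So $|q|\le C\sqrt\kappa$. Thus the rescaled curves $y_j^\theta$ tend to solutions of \eqref{jac} whose data at $t_0$ differ from $\theta(Y,\Xi)$ by $O(\sqrt{\kappa(t_0)})$.

Finally, $\tilde\kappa=e^{-\Lambda}\kappa$ satisfies $\tilde\kappa'=e^{-\Lambda}B\Delta\cdot\Delta\ge c\,\omega\tilde\kappa^2$, and it is finite on $[t_0,T)$. Hence
\[
\kappa(t_0)\le C|Y(t_0)|^2\,\omega(t_0)\Big/\int_{t_0}^T\omega .
\]
Let $T\to\infty$. For $u_-$, use $Q^+$ and reverse the signs of $f$ and $\kappa$.
\end{proof}

We now construct the chains. Let $f$ be the first return map of $\supp\mu$ to $\Sigma\subset\R^{n-1}$. Let $\nu$ be the ergodic aperiodic probability measure induced by $\mu$, and let $\bar t$ be the mean return time. Choose a compact set $G\subset\Sigma$ of nonperiodic points, with $\nu(G)>0.99$, on which the forward time averages converge uniformly to $\mu$.

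\step1{Regular scales.} Take a grid of dyadic cubes. Let $q_m^\pm(x)$ be the least $q\ge1$ such that $f^{\pm q}x$ lies in the cube of side $2^{-m}$ containing $x$. The map $R_mx=f^{q_m^+(x)}x$ is invertible and preserves $\nu$. The functions $q_m^\pm$ are nondecreasing in $m$. Kac's lemma gives $\int q_m^\pm\,d\nu\le C2^{nm}$, so $\int\log q_m^\pm\,d\nu\le Cm$. For fixed $k$ and large $m_0$, telescoping gives
\[
\frac1{m_0}\sum_{m_0\le m<2m_0}\int\log\frac{q^\pm_{m+k}}{q^\pm_{m-k}}\,d\nu\le Ck .
\]

Fix a small $c_0=c_0(n)$, then $k$ with $c_02^k\ge2K\sqrt n$, and then a large $\Theta$. For $m_0\le m<2m_0$, call $(x,m)$ \emph{regular} if
\begin{itemize}
\item $x\in G$;
\item for $i=m$ and $i=m-k$, the point $x$ is at distance at least $c_02^{-i}$ from the boundary of its cube of side $2^{-i}$;
\item $q^\pm_{m+k}(x)\le\Theta q^\pm_{m-k}(x)$ and $\log q_m^+(x)\le\Theta m_0$.
\end{itemize}
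Let $x$ have law $\nu$ and let $m$ be uniform. By Markov's inequality and by averaging over translations of the grid, for every large $m_0$ there is a grid for which $(x,m)$ is regular with probability at least $0.9$.

Suppose that $q^+_{m+k}(x)=q^+_m(x)$ for some regular $(x,m)$. Then the arc from $x$ to $R_mx$ is a chain with one isolated jump. We call this \emph{Case A}, and we assume in Steps 2 and 3 that it does not occur.

\step2{A set of positive measure with nearly equal return times.} Call $(x,m)$ \emph{marked} if $(R_m^ix,m)$ is regular for $i=-1,0,1,2$. This has probability at least $1/2$. For a marked pair put $q=q_m^+(x)$ and $x'=R_mx$.

As Case A is excluded, $q^+_{m+k}(R_m^{-1}x)\ge q$ and $q^-_{m+k}(R_mx')\ge q$. Regularity gives $q_m^-(x),q_m^+(x')\ge q/\Theta$. Using regularity and the exclusion of Case A once more, we obtain
\begin{equation}\label{four}
q^\pm_{m-k}(x),\ q^\pm_{m-k}(x')\ge\Theta^{-2}q,\qquad q^+_{m+k}(x)\ge(1+\Theta^{-1})q .
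\end{equation}

Put $\sigma=\Theta^{-2}$. Divide the range of $q$ into $O(m_0)$ intervals $[T,(1+\sigma)T)$. By the last inequality in \eqref{four}, for each $x$ at most $k$ marked levels $m$ give values of $q$ in one interval. So there are such an interval and a set $E$ with $\nu(E)\ge\nu_0$ such that every $x\in E$ has a marked level $m(x)$ with $q(x)\in[T,(1+\sigma)T)$. Here $\nu_0>0$ is independent of $m_0$. By aperiodicity, $T\to\infty$ as $m_0\to\infty$.

\step3{Two jumps.} Take a typical orbit $x_i=f^ix_0$, with crossing times $t_i$. Let $i_1<i_2<\cdots$ be its visits to $E$, and put $j_s=i_s+q(x_{i_s})$. Suppose that $j_{s+1}<j_s$ for some $s$. Then
\[
(i_{s+1}-i_s)+(j_s-j_{s+1})<\sigma T .
\]
Follow the orbit from $x_{i_s}$ to $x_{i_{s+1}}$, jump to $x_{j_{s+1}}$, follow the orbit to $x_{j_s}$, and jump to $x_{i_s}$. Each jump lies in a cube of side $2^{-m}$. By \eqref{four}, no other crossing lies in the corresponding cube of side $2^{-(m-k)}$. So both jumps are isolated. We call this \emph{Case B}.

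Suppose that Case A or Case B occurs for infinitely many $m_0$. The jumps tend to zero. The durations of the chains tend to infinity, since otherwise a limit would be a periodic orbit through $G$. Each chain has at most two arcs, and each arc starts in $G$. So the time averages tend to $\mu$, and we are done.

\step4{Many small jumps.} We may now assume that $j_s$ is nondecreasing for every large $m_0$. Fix an integer $J\ge\sqrt n(3K+1)/c_0$, put $l=6J\bar t/\nu_0$, and let $N$ be a large integer.

The numbers $(t_{i_{s+1}}-t_{i_s})+(t_{j_{s+1}}-t_{j_s})$ are sums of two nonnegative terms, and their average is at most $2\bar t/\nu_0$. So their sum over some $2NJ$ consecutive values of $s$ is at most $Nl$. Split these values into $2N$ groups of $J$ consecutive ones. At least $N$ groups have sum at most $l$. Call these groups \emph{short}.

Let $m_0\to\infty$ along a subsequence. The orbits through the first points $x_{i_s}$ and $x_{j_s}$ of this run tend to a single nonperiodic orbit $z$ through $G$. Measure the times $t_{i_s}$ and $t_{j_s}$ from these two starting points. They converge, and their limits agree, because $x_{i_s}-x_{j_s}\to0$ and $\pi z$ is injective. Successive limits are at least $1$ apart. By \eqref{quad}, we may assume that the normalized differences of the two orbits tend to a nonzero solution of \eqref{jac}.

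Let $\omega$ be as in Lemma \ref{interp}. Choose the short group at whose initial time $t_*$ the value of $\omega$ is least. Then $\int_\R\omega\ge cN\omega(t_*)$. Enlarge the time interval of this group by $\tau+5$ on both sides, and call the result $[t',t'']$. One of the ratios
\[
\omega(t')\Big/\int_{t'}^\infty\omega,\qquad \omega(t'')\Big/\int_{-\infty}^{t''}\omega
\]
is at most $C_{l,\tau}/N$. Take $w=u_+$ in the first case and $w=u_-$ in the second.

Renumber the group as $s=1,\dots,J$, and put $d_s=|x_{j_s}-x_{i_s}|$. If $N$ was chosen large enough, Lemma \ref{interp} gives, for large $m_0$, $w$-calibrated curves $\gamma^\theta$, $\theta=0,1/J,\dots,1$, that cross $\Sigma$ within $d_s/J$ of $x_{i_s}+\theta(x_{j_s}-x_{i_s})$ for each $s$. The curves $\gamma^0$ and $\gamma^1$ are the two original arcs.

Follow the original orbit from $x_{i_J}$ to $x_{j_1}$. This is possible because $T\to\infty$. Then, at the $s$-th of the crossings just described, jump from $\gamma^{1-(s-1)/J}$ to $\gamma^{1-s/J}$. The last jump ends at $x_{i_J}$, so the chain is closed.

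The $s$-th jump has size at most $3d_s/J$. With $m=m(x_{i_s})$ we have $d_s\le\sqrt n2^{-m}$, and the segment $[x_{i_s},x_{j_s}]$ is at distance at least $c_02^{-m}$ from the complement of its cube. All crossings $x_i$ with $i_J<i<j_1$ lie outside that cube. The remaining crossings tend to other points of $\pi z$. By the choice of $J$, every jump is isolated.

The chain consists of one long arc starting in $G$ and a part of bounded duration. So its time average tends to $\mu$. Since $\eps$ was arbitrary, the proof is complete.\qed

\subsection{Proof of Main Proposition \ref{P3}}

\step1{Strict closed orbits are contracting.} Let $V_0$ have a neighborhood disjoint from $\mathcal W$. There is $\eps_0>0$ such that, for $V$ near $V_0$, every closed orbit $\Gamma\subset\A(V)$ and every periodic $Q$ satisfy
\begin{equation}\label{gap}
\|\Ric(Q)\|_\infty\le\eps_0\quad\Longrightarrow\quad\dot y=(A+BQ)y\ \text{ has no exponent in }(0,\bar a).
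\end{equation}
Indeed, suppose that this fails. Replacing $Q$ by $Q+sB^{-1}$ adds $s$ to all exponents of this equation, so we can arrange that none is $0$ or $\bar a$. These exponents and their reflections about $\bar a/2$ are the exponents of \eqref{jac} with $S$ replaced by $S-\Ric(Q)$. Proposition \ref{realize}(2), with $\eps$ very small, now gives a nearby wild potential. This is a contradiction.

Put $A_\Gamma=A+BQ_\Gamma$. For $Q=Q_\Gamma+Z$ we have
\[
\Ric(Q)=\dot Z+ZA_\Gamma+A_\Gamma^*Z-aZ+ZBZ .
\]
Hence, along solutions of $\dot y=A_\Gamma y$,
\begin{equation}\label{lyap}
\frac d{dt}\big(e^{-\Lambda}Zy\cdot y\big)\le e^{-\Lambda}\Ric(Q)y\cdot y .
\end{equation}

Let $\Gamma$ be strict. By \eqref{minimal} we can take $Z\ge0$ with $\Ric(Q)<0$. Then $e^{-\Lambda}|y|^2$ is integrable on $[0,\infty)$, so the exponents of $A_\Gamma$ are less than $\bar a/2$. By \eqref{gap} they are nonpositive. Applying \eqref{gap} to $Q_\Gamma+sB^{-1}$ shows that they are negative. So $\Gamma$ is contracting.

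\step2{Equilibria.} The equilibria solve $H_p=0$, $H_x+H_up=DV$ and $H=V$. By parametric transversality, a small perturbation of $V_0$ makes them nondegenerate. Then $\A(V_0)$ contains finitely many of them. We make these strict by Proposition \ref{realize}(1). By nondegeneracy and upper semicontinuity, no other equilibrium enters the Aubry set. Call the new potential $V_0$ again.

By Step 1 and Main Proposition \ref{P1}, for $V$ near $V_0$ the equilibria in $\A(V)$ are strict and contracting. Moreover, a fixed neighborhood of them misses the supports of all other ergodic measures on $\A(V)$. In particular, the coefficients of \eqref{jac} are uniformly bounded on all periodic orbits in these Aubry sets.

\step3{A continuous invariant bundle.} Let $\Gamma$ be a strict periodic orbit for such a $V$. For $0\le\theta\le\eps_0$ we look for a periodic $Q_\theta$ such that $\Ric(Q_\theta)=-\theta I$ and $A+BQ_\theta$ has nonpositive exponents. For $\theta=0$ we have $Q_\Gamma$.

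At such a solution the linearization of $\Ric$ is invertible on periodic forms, because no sum of two exponents equals $\bar a$. Together with \eqref{gap}, this shows that the set of admissible $\theta$ is open. It is closed, because Riccati comparison bounds periodic solutions uniformly. So $Q_{\eps_0}$ exists and is uniformly bounded. By \eqref{lyap}, solutions of $\dot y=A_\Gamma y$ satisfy
\[
\int_t^\infty e^{-\Lambda}|y|^2\le Ce^{-\Lambda(t)}|y(t)|^2\quad\text{for all }t.
\]
The left side therefore decays exponentially. Since $A_\Gamma$ is bounded, we obtain, with uniform constants,
\begin{equation}\label{dom}
|y(t)|\le Ce^{\Lambda(t)/2-ct}|y(0)|,\qquad t\ge0 .
\end{equation}

Let $\mathcal P$ be the set of limits of points on strict periodic orbits of $\A(V_j)$, over all sequences $V_j\to V_0$. It is a compact invariant subset of $\A(V_0)$ without equilibria. Any limit of the graphs of the $Q_\Gamma$ is a Lagrangian space of solutions of \eqref{jac} satisfying \eqref{dom}. Two such spaces are symplectically orthogonal, because the symplectic form grows like $e^\Lambda$. So they are equal. Thus the graphs converge to a continuous invariant bundle $\mathcal G$ over $\mathcal P$.

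\step4{The bundle $\mathcal G$ is contracted.} Apply \eqref{gap} along paths starting at $Q_\Gamma$, and add a small multiple of $B^{-1}$. We find uniform constants $\eps_1,\sigma>0$ such that, on every strict periodic orbit,
\begin{equation}\label{robust}
\|Z\|_{C^1}\le\eps_1\quad\Longrightarrow\quad\text{all exponents of }A_\Gamma+BZ\text{ are at most }-\sigma .
\end{equation}

Fix a time $t_0$ and two consecutive intervals of small length $l$ starting at $t_0$. On the $i$-th interval let $Z$ be $\delta Z_i$ times a bump of integral one, where $Z_i$ is constant and symmetric and $\|Z_i\|\le1$. This multiplies the transfer matrix from time $t_0$ on the right by $E_2E_1$, where
\[
E_i=I+\delta\big(B(t_0)Z_i+O(l+\delta)\big).
\]
The matrix $E_i$ depends only on $Z_i$, and $E_i=I$ if $Z_i=0$. So the span of the products $E_2E_1$ contains the matrices $(E_2-I)(E_1-I)$. The matrices $BZ_2BZ_1$ span all matrices, as one sees by taking $Z_i$ of rank one.

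Fix $l$ small, and then $\delta$ so small that $\|Z\|_{C^1}\le\eps_1$. Every matrix of norm at most one is then a linear combination of products $E_2E_1$ in which the absolute values of the coefficients have sum at most a uniform constant $C_1$.

Let $\Gamma$ have period $T$. Cut it into $N=\lfloor T/b\rfloor$ arcs of length $b\ge1$, adding the remainder to the last arc. Let $\mathsf M_1,\dots,\mathsf M_N$ be the transfer matrices of $A_\Gamma$. There are rank-one matrices $P_i$ of norm one with
\[
\prod\|\mathsf M_i\|=|\tr(\mathsf M_NP_N\cdots\mathsf M_1P_1)| .
\]
Expand each $P_i$ as above and apply \eqref{robust} to each resulting trace. This gives
\[
\prod\|\mathsf M_i\|\le nC_1^Ne^{-\sigma T}.
\]
Take logarithms and average over the starting point. If $\mathsf M^b$ is the transfer matrix over time $b$, and $\mu_\Gamma$ is the invariant probability measure on $\Gamma$, we obtain
\[
\frac1b\int\log\|\mathsf M^b\|\,d\mu_\Gamma\le-\sigma+\frac{\log C_1}b+\frac{Cb}T .
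\]

Fix $b>\sigma^{-1}\log C_1$. By Main Proposition \ref{P2} and Step 3, every nonperiodic ergodic measure on $\mathcal P$ has negative top exponent on $\mathcal G$. For periodic measures this follows from \eqref{robust} and Proposition \ref{realize}(1). A continuous linear cocycle over a compact base is uniformly contracting if its top exponent is negative for every ergodic measure \cite{SS}. So $\mathcal G$ is uniformly contracted.

\step5{Conclusion.} By symplectic duality, the quotient of the Jacobi bundle by $\mathcal G$ is uniformly expanded. So is $T\E/(T\E\cap\ker\alpha)$. Hence $\mathcal P$ is hyperbolic in $\E$, with $\dim E^s=n-1$.

A small compact neighborhood $\mathcal N$ of $\mathcal P$ is therefore a hyperbolic block over a small neighborhood $\mathcal O$ of $V_0$. By the definition of $\mathcal P$, we can shrink $\mathcal O$ so that $\mathcal N$ contains all strict periodic orbits for all $V\in\mathcal O$. By Step 2 and Main Proposition \ref{P2}, it then contains the support of every ergodic measure on $\A(V)$ that is not carried by an equilibrium.\qed

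\subsection{Proof of Main Proposition \ref{P4}}

Each $\E$ is a graph over $T^*M$, and we identify it with $T^*M$. Let $\Psi_s$ be the flow of $X/a$ on $\E$, so that $\Psi_s^*\alpha=e^s\alpha$. Entropy and unstable manifolds refer to this flow. We use four standard facts about a hyperbolic set $\K$ of a smooth flow.
\begin{itemize}
\item[(S1)] An orbit of an $r$-close vector field that stays near $\K$ is within $Cr$ of an orbit of the original field, after a time change with slopes $1+O(r)$ \cite{Pi}.
\item[(S2)] Two orbits in $\K$ that stay close on $[-T,T]$ are, after a small time shift, within $Ce^{-\sigma(T-|s|)}$ at time $s$. Here $\sigma>0$ depends only on the hyperbolicity constants \cite{FH}.
\item[(S3)] The topological entropy of the maximal invariant set of a neighborhood of $\K$ tends to that of $\K$ as the neighborhood shrinks. This follows from the variational principle and the upper semicontinuity of metric entropy for expansive flows \cite{FH}.
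\item[(S4)] If $\K$ has positive entropy, some local strong unstable manifold meets $\K$ in a set of positive Hausdorff dimension \cite{LY}.
\end{itemize}

\step1{Ties.} After decreasing $\sigma\in(0,1)$, any two points $z_0,z_1\in\K(V)$ on one strong unstable manifold satisfy
\begin{equation}\label{tie}
d(\Psi_{-s}z_1,\Psi_{-s}z_0)\le Re^{-(1+\sigma)s},\qquad s\ge0,
\end{equation}
for some $R$. To see this, note that $\alpha$ vanishes on $E^s\oplus\R X$ but not on $T\E$. So $E^u\cap\ker\alpha$ is a hyperplane in $E^u$. The form $d\alpha$ pairs this hyperplane with $E^s$, so it is expanded at a rate greater than $1+\sigma$. By \eqref{quad}, the value of $\alpha$ on the displacement between the two orbits is quadratically small. Hence the direction of the displacement tends to $E^u\cap\ker\alpha$ in the past, and \eqref{tie} follows.

A \emph{$k$-tie} is a tuple $z_0,\dots,z_k$ in $\K(V)$ such that every pair $(z_0,z_i)$ satisfies \eqref{tie}. It defines continuous linear functionals on $C^1(M)$:
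\[
\ell_i(W)=\int_\R e^{-s}\Big(\frac Wa(\Psi_sz_i)-\frac Wa(\Psi_sz_0)\Big)ds,\qquad i=1,\dots,k .
\]
Call the tie \emph{independent} if these functionals are linearly independent.

For $z\in\A(V)$ put $m_z^V(W)=\int_0^\infty e^{-s}\frac Wa(\Psi_sz)\,ds$. We claim that, if $z'\in\A(V')$ and $W=V'-V$, then
\begin{equation}\label{mono}
m^{V'}_{z'}(W)-m^V_z(W)\le C\big(\|W\|_\infty^2+d(z,z')^2\big).
\end{equation}
Put $\psi=u_+^V-u_+^{V'}$. Along the orbit of $z$, (F2) gives $\dot\psi\ge a\psi-C\psi^2-W$ in the original time. Integrating and using \eqref{lip}, we get
\[
\psi(\pi z)\le m_z^V(W)+C\|W\|_\infty^2 .
\]
In the same way, $\psi(\pi z')\ge m_{z'}^{V'}(W)-C\|W\|_\infty^2$. Finally, \eqref{quad} for both potentials gives $|\psi(\pi z)-\psi(\pi z')|\le Cd(z,z')^2$. This proves \eqref{mono}.

\step2{Excluding independent ties.} Fix smooth functions $W_1,\dots,W_k$ and a number $R$. Let $\mathcal F$ be the set of $V\in\mathcal O$ that have a $k$-tie with constant $R$ in \eqref{tie} and with $|\det(\ell_i(W_j))|\ge1/R$. By upper semicontinuity and dominated convergence, $\mathcal F$ is closed in $\mathcal O$. Put $C_0=2(1+2/\sigma)$. We claim:
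\begin{equation}\label{excl}
C_0\,h_{\rm top}(\K(V_0))<k\sigma\quad\Longrightarrow\quad V_0\text{ is not a $C^\infty$-interior point of }\mathcal F .
\end{equation}

Suppose that it is an interior point. Choose $h>h_{\rm top}(\K(V_0))$ with $C_0h<k\sigma$. For large $T$ put $r=e^{-(1+\sigma)T}$. For each $b\in[0,r]^k$, the potential $V_b=V_0+\sum b_jW_j$ has a tie $(z_i^b)$ as above.

By (S1) and (S3), the orbit of $z_0^b$ is shadowed by an orbit in a fixed hyperbolic set for $V_0$ of entropy less than $h$. Cover that set by $Ce^{C_0hT}$ Bowen balls for the time interval $[-C_0T/2,C_0T/2]$. This divides the parameters $b$ into as many classes. By (S2), after a small time shift of each tie, the orbits of $z_0^b$ and $z_0^{b'}$ in one class are within $\rho=CTr$ on $[-T,T]$. The shifts change $R$ by a bounded factor.

Divide each class into a bounded number of subclasses, on each of which the matrix $(\ell_i^b(W_j))$ varies by at most a small $\eps$. Let $b,b'$ lie in one subclass, and put $W=V_{b'}-V_b$. Let $\zeta_i$ and $\zeta_i'$ be the points of the two ties at time $-T$. All these points are within $C\rho$ of each other. As $T\to\infty$,
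\begin{align*}
m^{V_b}_{\zeta_i}(W)-m^{V_b}_{\zeta_0}(W)&=e^{-T}\big(\ell^b_i(W)+o(1)|b-b'|\big),\\
|m^{V_{b'}}_{\zeta'_0}(W)-m^{V_b}_{\zeta_0}(W)|&\le C(\rho+e^{-2T})|b-b'|=o(e^{-T})|b-b'| .
\end{align*}
The first formula also holds for $b'$. Apply \eqref{mono} to the pairs $(\zeta_0,\zeta_i')$ and $(\zeta_i,\zeta_0')$. We obtain
\[
|\ell_i^b(W)|\le C\rho^2e^T+(C\eps+o(1))|b-b'| .
\]
The matrix $(\ell_i^b(W_j))$ has a bounded inverse. Hence $|b-b'|\le C\rho^2e^T=CT^2re^{-\sigma T}$.

So the subclasses cover a volume at most $Ce^{C_0hT}T^{2k}e^{-k\sigma T}r^k$. For large $T$ this is less than the volume $r^k$ of the cube. This contradiction proves \eqref{excl}.

\step3{Generically the entropy is zero.} The entropies of the sets $\K(V)$ are bounded on a neighborhood of any given potential. On that neighborhood fix $k$ so large that the hypothesis of \eqref{excl} always holds. Let the $W_j$ run through a countable dense set and $R$ through the integers. By Baire's theorem in $C^\infty(M)$, a generic $V$ has no independent $k$-tie.

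Suppose that $\K(V)$ has positive entropy. We construct an independent $k$-tie. Take the leaf given by (S4) and a point $z_0\in\K(V)$ on it. Consider the points $z$ of the leaf that satisfy $d(z,\Psi_{-s}z_0)<e^{-\sigma s/2}$ for arbitrarily large $s$. Since the leaf is transverse to the flow, they form a set of Hausdorff dimension zero. Each orbit meets the leaf in a countable set, and there are countably many periodic orbits. So we can choose nonperiodic points $z_1,\dots,z_k\in\K(V)$ on the leaf and outside that set, such that $z_0,\dots,z_k$ lie on different orbits.

In Fermi coordinates along a short arc through $z_j$, put $W_j^\rho=\chi_1(t)\chi_2(|y|/\rho)$, where $\chi_1,\chi_2$ are fixed nonnegative bumps equal to $1$ at $0$. There is $s_0$ with the following property: if $s\ge s_0$ and $\pi\Psi_{-s}z_i\in\supp W_j^\rho$ for some $i$, then $e^{-\sigma s/2}\le C\rho$. This follows from the graph property and the choice of $z_j$.

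By \eqref{tie}, these times contribute at most $C\rho^{-1}\int e^{-\sigma s}ds\le C\rho$ to $\ell_i(W_j^\rho)$. On $[-s_0,\infty)$ we use dominated convergence. As $\rho\to0$, the matrix $(\ell_i(W_j^\rho))$ tends to a positive diagonal matrix. So the tie is independent. Hence a generic $V$ has $h_{\rm top}(\K(V))=0$.

Such potentials are dense, so \eqref{excl} now shows that the sets $\mathcal F$ with $k=1$ have empty interior. Thus a generic $V\in\mathcal O$ has zero entropy and no independent $1$-tie.

\step4{Conclusion.} Fix such a $V$ and write $\K=\K(V)$. By (S2), the intersection of $\K$ with a transversal is covered by $e^{o(T)}$ sets of diameter $Ce^{-\sigma T}$. So it is totally disconnected. Hence $\K$ has a global section $\Sigma$ that is a finite disjoint union of compact open subsets of such intersections. We take the transversals to lie over discs in $M$. The return map $f$ is an expansive homeomorphism. A fine partition into compact open sets identifies it with a subshift.

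Suppose that this subshift is infinite. Then it contains two points $\omega^0,\omega^1$ that agree at all negative positions and differ at position $0$. We can arrange that
\begin{equation}\label{once}
f^m\omega^i\text{ agrees with }\omega^1\text{ on }(-\infty,0]\text{ only if }(i,m)=(1,0).
\end{equation}
If the common past is not eventually periodic, this is automatic. Otherwise, let $\omega^0$ be the periodic point with the same remote past. Let $\omega^1$ be one of the two original points that differs from it, and shift both so that the first difference is at position $0$. The restriction of $\omega^1$ to $(-\infty,0]$ is then not periodic, which gives \eqref{once}.

After a time shift of one of them, the two orbits form a $1$-tie. Let $s_m^i$ be their crossing times. Let $\mathcal C_q\subset\Sigma$ be the cylinder of $\omega^1$ on $[-q,0]$. Fix a narrow nonnegative bump $\chi$ in a coordinate transverse to the disc containing $\pi\omega^1$. Since $\mathcal C_q$ is compact and open, there is a smooth $W_q$ that equals $\chi$ on the short orbit arcs through $\mathcal C_q$ and vanishes on the rest of $\pi\K$. Then
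\[
\ell_1(W_q)=\sum_{m\in\mathbb Z}\Big(e^{-s_m^1}(g\mathbf 1_{\mathcal C_q})(f^m\omega^1)-e^{-s_m^0}(g\mathbf 1_{\mathcal C_q})(f^m\omega^0)\Big),
\]
where $g$ is a positive Lipschitz function independent of $q$.

For $m<0$ the two indicators agree, so by \eqref{tie} the $m$-th term is $O(e^{-\sigma|s_m^0|})$, uniformly in $q$. The terms with $m\ge0$ are also uniformly summable. By \eqref{once},
\[
\lim_{q\to\infty}\ell_1(W_q)=e^{-s_0^1}g(\omega^1)>0 .
\]
So the tie is independent, a contradiction. Hence $\Sigma$ is finite.\qed

\subsection{End of the proof}

The sets $\mathcal T$ and $\mathcal W$ are disjoint by definition. Main Proposition \ref{P1}(1) shows that $\mathcal W$ is open. It also shows that $\mathcal T$ is open, because $\A$ is upper semicontinuous and a hyperbolic closed orbit has a fixed isolating neighborhood for all nearby flows.

Let a nonempty open set be disjoint from $\mathcal W$. By Main Propositions \ref{P3} and \ref{P4}, it contains a potential $V_1\in\mathcal O$ for which $\K(V_1)$ is a finite union of contracting periodic orbits. Add a small $W\ge0$ that vanishes on all of them and has positive definite normal Hessians. Put $V=V_1+W$. These orbits are strict and contracting for $V$. By upper semicontinuity and local maximality, their union is $\K(V)$.

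Thus every ergodic measure on $\A(V)$ is carried by one of finitely many strict contracting closed orbits. The backward limit set of any orbit in $\A(V)$ contains one of them. By Main Proposition \ref{P1}(2), the orbit coincides with it. So $V\in\mathcal T$.\qed

\section{Proof of Main Result \ref{R2}}

By \eqref{psi}, a bounded solution $w$ satisfies $\min(w(\cdot,t)-u_+)=0$ for every $t$. By (F1), bounded solutions are then uniformly bounded and equi-Lipschitz for $t\ge2$. In particular, $\mathfrak A$ is compact.

\subsection{The tame case}

Each $\Gamma_i$ is hyperbolic in $T^*M\times\R$, and its unstable exponents are at least $\bar a$. If an orbit segment $\zeta$ stays within a small distance $\eps$ of $\Gamma_i$ on $[t_1,t_2]$, then for some $z\in\Gamma_i$
\begin{equation}\label{phase}
d(\zeta(t),\Phi_tz)\le C\eps\big(e^{-c(t-t_1)}+e^{-c(t_2-t)}\big).
\end{equation}

For $z\in\A(V)$, with orbit $(x(t),u(t),p(t))$, define as in \cite{WYZ3}
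\[
v_z(x,t)=\lim_{T\to\infty}h_{x(-T),u(-T)}(x,t+T).
\]
The functions on the right are nonincreasing in $T$ and at least $u_+$. So $v_z$ is a bounded solution on $M\times\R$, and $v_{\Phi_sz}(x,t)=v_z(x,t+s)$. For a nonempty compact set $Z\subset\A(V)$ put $v_Z=\min_{z\in Z}v_z$.

\step1{We have $v_z(x,0)=u_+(x)$ if and only if $x=\pi z$.} The ``if'' part is clear. Suppose that equality holds at $x$, and take minimizers for $h_{x(-T),u(-T)}(x,T)$. By \eqref{psi}, $U-u_+\to0$ uniformly along them as $T\to\infty$. Extend them to the past by the orbit of $z$, and to the future by a calibrated curve.

Every limit of time translates of these curves is calibrated on $\R$. So the lifts of the minimizers approach $\A(V)$ uniformly. By connectedness they approach the orbit of $z$. Now \eqref{phase}, with $\eps\to0$, gives $x=\pi z$.

\step2{Asymptotic profile.} Let $w=T_t\varphi$ be bounded. Along a calibrated curve starting in $\{\varphi=u_+\}$ we have $w=u_+$. Its lift tends to one of the orbits $\Gamma_i$, so it is asymptotic to $\Phi_tz$ for some $z\in\Gamma_i$. Let $Z$ be the closure of the set of these points $z$. We claim that
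\begin{equation}\label{asym}
\|w(\cdot,t)-v_Z(\cdot,t)\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}

Take $t_j\to\infty$ such that $w(\cdot,t_j+\cdot)\to w_\infty$ and $\Phi_{t_j}\to\Upsilon$ on $\A(V)$. It suffices to prove that $w_\infty(\cdot,0)=v_{\Upsilon Z}(\cdot,0)$. For $z\in Z$ we have $w_\infty=u_+$ along the orbit of $\Upsilon z$. So $w_\infty\le v_{\Upsilon Z}$ by (F1).

For the reverse inequality fix $x$, and let $\zeta_j$ be the lift of a minimizer for $w(x,t_j)$. By \eqref{psi},
\[
0\le w-u_+\le Ce^{-\lambda_0(t_j-t)}\quad\text{along }\zeta_j .
\]
Hence every limit of $\zeta_j$ taken far from both ends is an orbit in $\A(V)$. So, for some fixed $T$, the orbits $\zeta_j$ stay near a single $\Gamma_i$ on $[T,t_j-T]$. Let $z_j$ be given by \eqref{phase}, and pass to a subsequence with $z_j\to z$.

The limit of $\zeta_j$ is a calibrated orbit that starts over $\{\varphi=u_+\}$ and is asymptotic to $\Phi_tz$. So $z\in Z$. The limit $\zeta$ of $\zeta_j(t_j+\cdot)$ is an orbit on $(-\infty,0]$ that is backward asymptotic to $\Phi_t\Upsilon z$. Their distance is $O(e^{3\bar at/4})$.

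Let $U$ be the $u$-component of $\zeta$, so that $U\ge u_+(\pi\zeta)$ and $U(0)=w_\infty(x,0)$. Bound $v_{\Upsilon z}(\cdot,t)$ by the action function based at $\Phi_{t-1}\Upsilon z$. Semiconcavity and \eqref{quad} give
\[
v_{\Upsilon z}(\pi\zeta(t),t)\le U(t)+Ce^{3\bar at/2}.
\]
Now follow $\pi\zeta$ from time $t$ to time $0$ in (F1). The excess is multiplied by at most $Ce^{\bar a|t|}$. Letting $t\to-\infty$ gives $v_{\Upsilon z}(x,0)\le w_\infty(x,0)$. This proves \eqref{asym}, and hence (ii), with $w_i=v_{Z\cap\Gamma_i}$.

\step3{Counting.} The functions $v_i=v_{\Gamma_i}$ are stationary. By Step 1, $\{v_i=u_+\}=\pi\Gamma_i$, so their $2^k-1$ minima are distinct elements of $\VS$.

Let $v\in\VS$. By \eqref{asym}, $v_Z(\cdot,t)\to v$ for some $Z$. Since $v_Z$ is quasi-periodic in $t$, it equals $v$ for all $t$. Taking the infimum over $t$, we obtain $v=\min\{v_i:\ Z\cap\Gamma_i\ne\emptyset\}$. This proves (i).\qed

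\subsection{The wild case}

Let $\Gamma$ be strict and expanding, with orbit $z(t)$ and subsolution $w$. Let $\rho'\ll\rho$ be small numbers, and put $\Omega=\{x:\ d(x,\pi\Gamma)\ge2\rho\}$.

\step1{Escaping calibrated curves.} The stable manifold of $\Gamma$ has dimension less than $n$. So there are points $x_j\to x(0)$ outside its projection. Let $\gamma_j$ be a $u_+$-calibrated curve starting at $x_j$. By \eqref{quad}, its lift is within $C\rho$ of $\Gamma$ as long as $\gamma_j$ avoids $\Omega$. Hence $\gamma_j$ reaches $\Omega$, at a first time $\tau_j$.

Let $t_j<\tau_j$ be the first time at which the lift is at distance $\rho'$ from $\Gamma$. Then $t_j\to\infty$. Any limit of the curves $\gamma_j(t_j+\cdot)$ lifts to an orbit of $\A(V)\setminus\Gamma$ in the unstable manifold of $\Gamma$. Since $\Gamma$ is locally maximal, $\tau_j-t_j$ is bounded.

\step2{A moving barrier.} Write the Fermi coordinates of $\Gamma$ as $(s,y)$, on the universal cover of the tube. Put
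\[
\phi^0(x,t)=w(x)+\kappa_0\big(|y|^2+(s-t)^2\big).
\]
For an equilibrium, omit the terms containing $s$. On the $1$-graph of $w$ we have $\dot s=1+O(|y|)$ and $\dot y=O(|y|)$. Therefore
\[
\phi^0_t+F[\phi^0]\le-c|y|^2+C\kappa_0\big(|y|^2+|y||s-t|\big)-(\lambda_0\kappa_0-C\kappa_0^2)(s-t)^2 .
\]
For small $\kappa_0$ this is at most $-c\,d(x,x(t))^2$. Since $w\ge u_+$, we also have $\phi^0\ge u_++c\,d(x,x(t))^2$.

For $0\le t\le t_j$, let $s_j(t)$ be the $s$-coordinate of $\gamma_j(t)$. Let $\phi(\cdot,t)$ be the quadratic polynomial whose $1$-jet at $\gamma_j(t)$ is the lift of $\gamma_j$, and whose Hessian is that of $\phi^0(\cdot,s_j(t))$ at $x(s_j(t))$.

By \eqref{CH}, the function $\phi_t+F[\phi]$ vanishes to first order at $\gamma_j(t)$. Its Hessian there depends only on the orbit, on $D^2\phi$, and on the derivative of $D^2\phi$ along the orbit. So it is close to the corresponding Hessian for $\phi^0$. Choosing first $\rho$ and then $\rho'$ small, we obtain $\kappa>0$, independent of $j$, such that
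\begin{equation}\label{barrier}
\begin{aligned}
\phi_t+F[\phi]&\le-c\,d(x,\gamma_j(t))^2&&\text{if }d(x,\gamma_j(t))\le\rho,\\
\phi&\ge u_++\kappa&&\text{if }d(x,\gamma_j(t))=\rho .
\end{aligned}
\end{equation}

\step3{A pulse.} For $b>0$ put $h^b=h_{x_j,u_+(x_j)+b}$. Let $E_j=\exp\int_0^{t_j}a\,dt$, with $a$ evaluated along the lift of $\gamma_j$.

Let $\zeta$ be a minimizer for $h^b(x,t')$, where $t'\le t_j$ and $h^b(x,t')<u_+(x)+\kappa$. By \eqref{psi}, the function $\psi=U-u_+(\zeta)$ stays in $(0,\kappa)$, and $\int\psi\le\kappa/\lambda_0$. Put
\[
\delta=U-\phi(\zeta,t),\qquad \varrho=\min\{1,\ d(\zeta,\gamma_j)+|\dot\zeta-\dot\gamma_j|\}.
\]
As long as $d(\zeta,\gamma_j)\le\rho$, the first line of \eqref{barrier} and the strict form of Fenchel's inequality give
\[
\dot\delta\ge\lambda_0\delta+c\varrho^2,\qquad\delta(0)=b .
\]
So $\delta>0$, and by the second line of \eqref{barrier} the distance never reaches $\rho$. In particular $x\notin\Omega$. This proves
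\begin{equation}\label{before}
h^b\ge u_++\kappa\quad\text{on }\Omega\times(0,t_j].
\end{equation}

Moreover $\delta(t')\le C$, so $\int_0^{t'}e^{\lambda_0(t'-t)}\varrho^2dt\le C$. By the Cauchy-Schwarz inequality, $\int\varrho\le C$. The coefficient $\tilde a$ of \eqref{psi} along $\zeta$ differs from $a$ along $\gamma_j$ by at most $C(\varrho+\psi)$. Taking $t'=t_j$, we get $\psi(t_j)\ge cbE_j$. Using \eqref{psi} again after time $t_j$, we obtain
\begin{equation}\label{after}
h^b-u_+\ge\min\{\kappa,cbE_j\}\,e^{\lambda_0(t-t_j)}\quad\text{on }M\times[t_j,\infty).
\end{equation}

Along $\gamma_j$ itself we have $\lambda_0\psi\le\dot\psi\le(a+C\psi)\psi$. So, if $bE_j$ is small, then $h^b-u_+\le CbE_j$ at $(\gamma_j(\tau_j),\tau_j)$.

The quantity $\inf_{\Omega\times(0,\infty)}(h^b-u_+)$ is continuous in $b$ where it is less than $\kappa$, by \eqref{before} and \eqref{after}. Hence, for every small $\beta\in(0,\kappa)$, there is $b_j$ for which it equals $\beta$. Moreover $c\beta\le b_jE_j\le C\beta$.

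By (F1), the functions $h^{b_j}(x,t_j+t)$ are locally bounded and equi-Lipschitz. A subsequence converges to a solution $\Pi\ge u_+$ on $M\times\R$, which is bounded for $t\le0$. Put
\[
\mathfrak o(\varphi)=\min\big\{\kappa,\ \min_\Omega(\varphi-u_+)\big\},\qquad g(t)=\mathfrak o(\Pi(\cdot,t)).
\]
By \eqref{before} and \eqref{after}, there is $T_0>0$ such that
\begin{equation}\label{pulse}
g=\kappa\ \text{ outside }(0,T_0),\qquad\min g=\beta .
\end{equation}

\step4{Conclusion.} The function $\inf_t\Pi(\cdot,t)$ belongs to $\VS$, and $\mathfrak o$ takes the value $\beta$ on it. Since $\beta$ ranges over an interval, this proves (i).

Fix $\beta$ and $T>2T_0+1$. For $\mathbf s\in[0,1]^{\mathbb Z}$, the function
\[
w_{\mathbf s}(x,t)=\inf_{i\in\mathbb Z}\Pi(x,t-iT-s_i)
\]
is a bounded solution on $M\times\R$. By \eqref{pulse},
\[
\mathfrak o(w_{\mathbf s}(\cdot,t))=g(t-iT-s_i)\quad\text{for }iT\le t\le(i+1)T .
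\]
For $\mathbf s=0$, this shows that the least period of $w_{\mathbf s}$ is $T$.

Now let the $s_i$ take $N$ distinct values. The corresponding translates of $g$ are pairwise at distance at least some $\eps_N>0$, and $\mathfrak o$ is $1$-Lipschitz. So, for every $m$, the set $\mathfrak A$ contains $N^m$ orbits that are $\eps_N$-separated on $[0,mT]$. The entropy is therefore at least $T^{-1}\log N$ for every $N$. This proves (ii).\qed

\subsection{Proof of Corollary \ref{cor}}

If $V$ is wild, then $\A(V)$ contains an orbit that is not closed, by Step 1 of the wild case. By Main Result \ref{R2}(2), both sides of each equivalence are false.

Let $V$ be tame. Then (1) is the case $k=1$ of Main Result \ref{R2}(1)(i). If all the $\Gamma_i$ are equilibria, every bounded solution converges by \eqref{asym}. If some $\Gamma_i$ is a periodic orbit and $z\in\Gamma_i$, then $v_z$ is periodic, and it is not stationary by Step 1 of the tame case. This proves (2).\qed

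\end{document}
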